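\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title{Gibbs measures as single site factors of Markov measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}

\newcommand{\inn}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\DeclareMathOperator{\var}{var}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
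\maketitle

\begin{abstract}
Theorems of Lalley and Berbee represent one dimensional Gibbs measures as single site factors of countable state Markov measures, provided the variations are summable. We obtain such a representation for long range pair potentials with couplings $n^{-\alpha}$, for every $\alpha>1$, every finite set of spins and every temperature. It holds for all external fields outside a set of positive Hausdorff codimension. For the Dyson model with $1<\alpha<2$ it fails at the critical point, holds in the rest of the uniqueness region, and holds for the plus phase at almost every temperature. We also show that summability cannot be replaced by any weaker continuity rate, and that a Walters potential need not have such a representation.
\end{abstract}

\section{Introduction}

There is a large literature on when a single site factor of a Markov or Gibbs measure is again Gibbs (\cite{CU}, \cite{Yoo}, \cite{Kempton}, \cite{Verbitskiy}). Piraino \cite{Piraino} proved that the classical uniqueness regimes (H\"older, Walters and Bowen) are preserved by factor maps with mixing fibers. Johansson, \"Oberg and Pollicott \cite{JOP} showed that just outside these regimes a phase transition in a long range Ising model can destroy the regularity of a factor. As a tractable setting for such phenomena, \cite{Piraino} proposes the factors of Markov measures with countably many states. This raises two questions. Does that class contain the long range models of statistical mechanics, and does it contain the classical uniqueness regimes? We will see that the answer to the first is yes away from critical points, and the answer to the second is no.

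Let us fix the terminology. Throughout, $\Sigma$ is a finite alphabet and $\sigma$ is the shift on $\Sigma^{\N}$. A map $\pi$ from a set $\mathcal S$ to $\Sigma$, applied in each coordinate, gives a single site factor map $\pi:\mathcal S^{\N}\to\Sigma^{\N}$.

\begin{definition}
A measure $\mu$ on $\Sigma^{\N}$ is \emph{hidden Markov} if $\mu=\pi_*\PP$, where $\PP$ is the law of a stationary Markov chain on a countable set $\mathcal S$ and $\pi$ is a single site factor map.
\end{definition}

For continuous $\varphi:\Sigma^{\N}\to\R$ let $\var_n\varphi$ be the largest oscillation of $\varphi$ on a cylinder $[x_0\cdots x_{n-1}]$, and let $S_n\varphi=\sum_{i<n}\varphi\circ\sigma^i$. The potential $\varphi$ has \emph{summable variations} if $\sum_n\var_n\varphi<\infty$. It is \emph{Walters} if $\sup_n\var_{n+k}S_n\varphi\to0$ as $k\to\infty$, and \emph{Bowen} if $\sup_n\var_nS_n\varphi<\infty$. Each of these conditions implies the next. An \emph{equilibrium state} is an invariant probability measure maximizing $h_\mu(\sigma)+\int\varphi\,d\mu$, and the maximum is the pressure $P(\varphi)$. A \emph{$g$-function} is a continuous $g>0$ with $\sum_a g(ax)=1$. A \emph{$g$-measure} is an invariant measure under which $x_0$ has conditional probability $g(x)$ given $x_1,x_2,\dots$.

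Lalley \cite{Lalley} proved that Gibbs states of H\"older potentials are concatenations of independent words, and hence hidden Markov. Berbee \cite{Berbee} proved that a $g$-measure is hidden Markov when $\log g$ has summable variations; see also \cite{CFF}. For couplings of size $n^{-\alpha}$, summable variations means $\alpha>2$. This excludes the whole range $1<\alpha\le2$ in which phase transitions occur.

\begin{definition}
A \emph{pair potential} is a function
\[ \varphi(x)=\varphi_0(x)+\sum_{n\ge1}\inn{s(x_0),J(n)s(x_n)}, \]
where $\varphi_0$ has summable variations, $s:\Sigma\to\R^q$, and the $J(n)$ are real $q\times q$ matrices with $\sum_n\norm{J(n)}<\infty$. It is \emph{regular of order} $\alpha\in(1,2]$ if the $J(n)$ are symmetric and
\[ W_k:=J(k-1)-2J(k)+J(k+1)=O(k^{-2-\alpha}). \]
For an invariant measure $\mu$ we write
\[ m=\int s(x_0)\,d\mu,\qquad V_n=\int\Big|\sum_{i<n}(s(x_i)-m)\Big|^2d\mu . \]
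\end{definition}

For instance $J(n)=n^{-\alpha}K$ is regular for every symmetric matrix $K$. There is no restriction on the size of $K$, that is on the temperature, or on its sign. Our main results are the following.

\begin{theorem}\label{thm:main}
Let $\mu$ be an equilibrium state of a pair potential $\varphi$. Suppose that either
\begin{enumerate}
\item[(a)] $\varphi$ is regular of order $\alpha$ and $\sum_n n^{-1-\alpha}V_n<\infty$, or
\item[(b)] $J(n)=O(n^{-\alpha})$ for some $\alpha>3/2$, and the covariance matrices of $s(x_0)$ and $s(x_n)$ are absolutely summable in $n$.
\end{enumerate}
Then $\mu$ is hidden Markov, and the chain can be taken irreducible and aperiodic. In particular $\mu$ is weak Bernoulli.
\end{theorem}

Condition (a) holds whenever the susceptibility is finite, that is $V_n=O(n)$. The next theorem shows that it holds for most parameters. No correlation inequalities are needed.

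\begin{theorem}\label{thm:field}
Let $\varphi$ be regular of order $\alpha$. For $h\in\R^q$ put $\varphi_h(x)=\varphi(x)+\inn{h,s(x_0)}$ and $P(h)=P(\varphi_h)$. Suppose that for some $m\in\R^q$ and some $p>2/\alpha$
\begin{equation}\label{eq:flat}
P(h+t)-P(h)-\inn{m,t}=O(\abs t^p)\qquad\text{as }t\to0 .
\end{equation}
Then $\varphi_h$ has a unique equilibrium state, and it is hidden Markov. The hypothesis holds for all $h$ outside a set of Hausdorff dimension at most $q-2+2/\alpha$, and so for Lebesgue almost every $h$.
\end{theorem}

The \emph{Dyson model} is the potential $hx_0+\beta\sum_{n\ge1}n^{-\alpha}x_0x_n$ on $\set{-1,1}^{\N}$, with $\beta>0$ and $1<\alpha\le2$. It has a critical value $0<\beta_c<\infty$ (\cite{Dyson}, \cite{FS}). Let $\mu^+_{\beta,h}$ be its plus state.

\begin{corollary}\label{cor:dyson}
\leavevmode
\begin{enumerate}
\item The measure $\mu^+_{\beta,h}$ is hidden Markov if $h\ne0$, if $\beta<\beta_c$, or if $\beta$ is sufficiently large.
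\item If $\alpha<2$ then $\mu^+_{\beta,0}$ is hidden Markov for almost every $\beta>\beta_c$.
\item If $\alpha<2$ then $\mu^+_{\beta_c,0}$ is not hidden Markov.
\end{enumerate}
\end{corollary}

Thus for $\alpha<2$ the critical point is the only point of the uniqueness region at which the representation fails. In particular the exceptional set in theorem \ref{thm:field} cannot be dispensed with.

These potentials have variations of order $n^{1-\alpha}$. One might therefore expect that Berbee's hypothesis can be relaxed in general, at least to the Walters property. It cannot.

\begin{theorem}\label{thm:sharp}
Let $v_n>0$ be nonincreasing with $\sum_nv_n=\infty$. There is a $g$-function on $\set{-1,1}^{\N}$ with $\var_n\log g\le v_n$ for all $n\ge1$ such that no $g$-measure for $g$ is hidden Markov. If $nv_n$ is nonincreasing, then $\log g$ can in addition be taken to be Walters.
\end{theorem}

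Berbee and Bradley \cite{BB} constructed a rapidly mixing process with no Markov representation. Their process takes countably many values, whereas theorem \ref{thm:sharp} gives a Gibbs state on two symbols. Other structural properties are known beyond summable variations under various hypotheses. See \cite{GGT} for the weak Bernoulli property of $g$-measures, \cite{Hulse} for the Bernoulli property, and \cite{Faipeur} for codings of long range Ising models by independent variables. Austin \cite{Austin} relates the Bernoulli property to differentiability of the pressure. Neither Bernoulli property implies a Markov representation, since Gibbs states of Walters potentials have both.

The idea behind theorem \ref{thm:main} can be seen in an example.

\begin{example}\label{ex}
Take the Dyson model with $h=0$ and $\beta<\beta_c$. The random cluster representation joins $i$ to $j$ with probability of order $\abs{i-j}^{-\alpha}$. A point crossed by no bond would make the past and future independent. However $\sum_n n\cdot n^{-\alpha}=\infty$, and there are no such points.

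Instead write the convex sequence $n^{-\alpha}$ as a mixture of triangles, as in P\'olya's criterion:
\[ n^{-\alpha}=\sum_{k>n}(k-n)w_k,\qquad w_k\asymp k^{-2-\alpha}. \]
Up to a constant the energy becomes a sum over intervals $I$ of the nonnegative terms $\frac\beta2w_{\abs I}(\sum_{i\in I}x_i)^2$. We may use these intervals as the bonds. The energy crossing a given point is infinite for the worst configuration. Its expectation is of order $\sum_k k\,w_kV_k\asymp\sum_kk^{-\alpha}$, which is finite for all $\alpha>1$.
\end{example}

Three things are needed to turn this into a proof. A finite expected energy must be shown to give an exact representation. Couplings of the wrong sign must be removed. Finally $V_n$ must be bounded in terms of the pressure. This is done in section \ref{sec:pair}. Corollary \ref{cor:dyson} is proved in section \ref{sec:dyson} and theorem \ref{thm:sharp} in section \ref{sec:cur}.

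\section{Pair potentials}\label{sec:pair}

The letters $c,C$ denote positive constants which may change from line to line. For an invariant measure $\rho$ and a function $R$ on words put $\rho_k(R)=\int R(x_0\cdots x_{k-1})\,d\rho$.

\begin{definition}
A \emph{positive representation} of a potential $\varphi$ is a sequence of functions $\Phi_k:\Sigma^k\to\R$, $k\ge1$, such that $\sum_k\norm{\Phi_k}_\infty<\infty$, $\Phi_k\ge0$ for $k\ge2$, and
\[ \sum_k\rho_k(\Phi_k)=\int\varphi\,d\rho-P(\varphi)\qquad\text{for every invariant }\rho . \]
\end{definition}

Given a positive representation, a word $w$ of length $n$ and an equilibrium state $\mu$ of $\varphi$, define
\[ Z(w)=\exp\sum_{0\le i\le j<n}\Phi_{j-i+1}(w_i\cdots w_j),\qquad D_n=\sum_{k\ge2}\min(k-1,n)\,\mu_k(\Phi_k). \]
Each $D_n$ is finite, $D_n$ is nondecreasing, and $D_n/n$ is nonincreasing. The limit $D=\sum_k(k-1)\mu_k(\Phi_k)$ is the expected energy crossing a point.

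\begin{lemma}\label{lem:basic}
For every $n$ we have $Z_n:=\sum_{\abs w=n}Z(w)\le1$ and
\begin{equation}\label{eq:KL}
\sum_{\abs w=n}\mu[w]\log\frac{\mu[w]}{Z(w)}\le D_n .
\end{equation}
Consequently, for every $F:\Sigma^n\to\R$,
\begin{equation}\label{eq:jensen}
\mu_n(F)\le D_n+\log\sum_{\abs w=n}Z(w)e^{F(w)} .
\end{equation}
\end{lemma}

\begin{proof}
The continuous function $\tilde\varphi(x)=\sum_k\Phi_k(x_0\cdots x_{k-1})$ has pressure $0$. On $[w]$ the difference between $\log Z(w)$ and $S_n\tilde\varphi$ is at most $\sum_k\min(k,n)\norm{\Phi_k}_\infty=o(n)$. By the variational principle $\frac1n\log Z_n\to0$. Positivity gives $Z(uv)\ge Z(u)Z(v)$, so $Z_{rn}\ge Z_n^r$ for all $r$. Hence $Z_n\le1$.

A word of length $n$ has $n-\min(k-1,n)$ subwords of length $k$. As $\mu$ is an equilibrium state, this gives $\mu_n(\log Z)=-nh_\mu(\sigma)-D_n$. Since $-\sum_w\mu[w]\log\mu[w]\ge nh_\mu(\sigma)$, we obtain \eqref{eq:KL}. Then \eqref{eq:jensen} follows from Jensen's inequality.
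\end{proof}

The next proof uses the bond expansion of Fortuin and Kasteleyn in the general form of \cite{ES}. It is followed by a decomposition into irreducible pieces, as in Kesten's work on self-avoiding walks \cite{Kesten}.

\begin{proposition}\label{prop:renewal}
If $D<\infty$ then $\mu$ is a single site factor of a stationary, irreducible, aperiodic Markov chain on a countable set. The chain and the factor map depend only on $(\Phi_k)$.
\end{proposition}

\begin{proof}
In the product defining $Z(w)$, write each factor belonging to an interval of length at least $2$ as $e^{\Phi}=1+(e^{\Phi}-1)$, and expand. The terms are nonnegative and are indexed by families of intervals. Call the gap between two consecutive letters a \emph{cut} if no interval of the family contains both letters. Let $U(w)$ be the sum of the terms with no cut. Sorting the terms by their cuts gives
\begin{equation}\label{eq:renewal}
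Z(w)=\sum_{r\ge1}\ \sum_{w=u^1\cdots u^r}U(u^1)\cdots U(u^r).
\end{equation}
Note that $U(a)=e^{\Phi_1(a)}>0$ for each letter $a$.

Put $\hat U(z)=\sum_uU(u)z^{\abs u}$ for $0<z<1$. By \eqref{eq:renewal},
\[ \sum_{r\ge0}\hat U(z)^r=1+\sum_{n\ge1}Z_nz^n . \]
Lemma \ref{lem:basic}, with $F=0$, gives $e^{-D}\le Z_n\le1$. Therefore
\[ 0<1-\hat U(z)\le e^D(1-z). \]
Letting $z\to1$ shows that $U$ is a probability distribution on words, with mean length $L\le e^D$.

Take as states the pairs $(u,i)$ with $U(u)>0$ and $0\le i<\abs u$. The chain moves from $(u,i)$ to $(u,i+1)$, and from the last position of $u$ to $(u',0)$ with probability $U(u')$. It is irreducible and aperiodic, and its stationary distribution gives mass $U(u)/L$ to $(u,i)$. Let $\nu$ be its image under $\pi(u,i)=u_i$. Then $\nu$ is ergodic.

By \eqref{eq:renewal}, the probability that words begin at times $0$ and $n$ and that the letters in between spell $w$ is $Z(w)/L$. Thus $\nu[w]\ge Z(w)/L$, and \eqref{eq:KL} gives
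\[ \sum_{\abs w=n}\mu[w]\log\frac{\mu[w]}{\nu[w]}\le D+\log L\qquad\text{for all }n. \]
The $\nu$-martingale $\mu[x_0\cdots x_{n-1}]/\nu[x_0\cdots x_{n-1}]$ is therefore uniformly integrable, so $\mu\ll\nu$. As $\mu$ is invariant and $\nu$ is ergodic, $\mu=\nu$.
\end{proof}

We now construct positive representations. With $m$ the mean of $s$ under $\mu$, put $\tilde s=s-m$ and
\[ M_\theta(w)=\sum_je^{\mathrm ij\theta}\tilde s(w_j),\qquad M(w)=M_0(w). \]
Thus $V_n=\mu_n(\abs M^2)$. For $\abs w\ge2$ let $w=w'w''$ be the splitting of $w$ with $\abs{w'}=\lfloor\abs w/2\rfloor$.

\begin{procedure}\label{proc:sign}
This procedure trades a negative term at length $k$ for nonnegative terms at lengths $2,\dots,k$ and a term at length $1$, whose sign does not matter. Its input is a finite measure $\eta$ on the circle. Put
\[ R(w)=\int\abs{M_\theta(w)}^2d\eta(\theta),\qquad \delta R(w)=2R(w')+2R(w'')-R(w). \]
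By the parallelogram law $\delta R\ge0$. For every invariant $\rho$,
\[ -\rho_k(R)=\rho_k(\delta R)-2\rho_{\lfloor k/2\rfloor}(R)-2\rho_{\lceil k/2\rceil}(R). \]
Apply this identity again to the last two terms, and continue until length $1$ is reached. The result is
\begin{equation}\label{eq:tree}
-\rho_k(R)=\sum_{\ell=2}^kc(k,\ell)\rho_\ell(\delta R)-c(k,1)\rho_1(R),
\end{equation}
where each interval of length $\ell$ produced by $d\ge0$ halvings contributes $2^d$ to $c(k,\ell)$. After $d$ halvings there are at most $2^d$ intervals. Their lengths are $\lfloor k/2^d\rfloor$ or $\lceil k/2^d\rceil$, and $2^d<2k$. Hence
\begin{equation}\label{eq:c}
\sum_{\ell\ge1}\ell^2c(k,\ell)\le Ck^2\log k,\qquad c(k,\ell)\le\sum_{d:\ \abs{k-2^d\ell}<2^d}4^d\quad(\ell\ge2).
\end{equation}
\end{procedure}

\begin{lemma}\label{lem:rep}
Let $\mu$ be an equilibrium state of a pair potential $\varphi$.
\begin{enumerate}
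\item If $\varphi$ is regular of order $\alpha$, it has a positive representation, depending on $\mu$ only through $m$, such that for $\ell\ge2$
\begin{equation}\label{eq:mean}
\mu_\ell(\Phi_\ell)\le r_\ell+C\ell^{-2-\alpha}\big(V_{\lfloor\ell/2\rfloor}+V_{\lceil\ell/2\rceil}\big),\qquad\text{where }\sum_\ell\ell\,r_\ell<\infty .
\end{equation}
\item Under hypothesis (b) of theorem \ref{thm:main}, $\varphi$ has a positive representation with $D<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Psi_1(w)=\inf_{[w]}\varphi_0$, and for $\ell\ge2$ let
\[ \Psi_\ell(w)=\inf_{[w_0\cdots w_{\ell-1}]}\varphi_0-\inf_{[w_0\cdots w_{\ell-2}]}\varphi_0\ \ge0 . \]
Then $\varphi_0(x)=\sum_\ell\Psi_\ell(x_0\cdots x_{\ell-1})$, and the part of this sum with $\ell>n$ is at most $\var_n\varphi_0$. So $\sum_\ell\norm{\Psi_\ell}_\infty<\infty$, and the numbers $r_\ell=\mu_\ell(\Psi_\ell)$ satisfy $\sum_{\ell\ge2}(\ell-1)r_\ell\le\sum_{n\ge1}\var_n\varphi_0$.

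Next we find functions $Q_k$ on $\Sigma^k$, $k\ge2$, and $f_0$ on $\Sigma$ such that for all invariant $\rho$
\begin{equation}\label{eq:Q}
\int(\varphi-\varphi_0)\,d\rho=\rho_1(f_0)+\sum_k\rho_k(Q_k).
\end{equation}
We also find measures $\eta_k$ such that the functions $R_k=\int\abs{M_\theta}^2d\eta_k$ satisfy $\abs{Q_k}\le R_k$ on $\Sigma^k$. Replacing $s$ by $\tilde s$ in the definition of $\varphi$ affects only $f_0$.

In the first case take
\[ Q_k=\tfrac12\inn{M,W_kM},\qquad \eta_k=\norm{W_k}\delta_0 . \]
Summing the second differences twice gives $J(n)=\sum_{k>n}(k-n)W_k$, which is \eqref{eq:Q}. The diagonal terms of the $Q_k$ go into $f_0$, since $\sum_kk\norm{W_k}<\infty$. The total mass of $\eta_k$ is $\norm{\eta_k}=O(k^{-2-\alpha})$.

In the second case we use only the lengths $k=4,8,16,\dots$. Put
\begin{gather*}
B_k(\theta)=\sum_{k/4\le n<k/2}\frac{J(n)}{k-n}e^{-\mathrm in\theta},\\
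Q_k=\int M_\theta^*B_k(\theta)M_\theta\,\frac{d\theta}{2\pi},\qquad d\eta_k=\norm{B_k(\theta)}\frac{d\theta}{2\pi}.
\end{gather*}
Then $\rho_k(Q_k)=\sum_{k/4\le n<k/2}\int\inn{\tilde s(x_0),J(n)\tilde s(x_n)}d\rho$, which gives \eqref{eq:Q}. By the Cauchy--Schwarz inequality and Parseval's identity, $\norm{\eta_k}=O(k^{-1/2-\alpha})$.

In both cases
\begin{equation}\label{eq:eta}
\sum_k\norm{\eta_k}\,k^2\log k<\infty .
\end{equation}
Write $Q_k=(Q_k+R_k)-R_k$ and apply procedure \ref{proc:sign} to $-R_k$. That is, for $\ell\ge2$ define on $\Sigma^\ell$
\[ \Phi_\ell=\Psi_\ell+(Q_\ell+R_\ell)+\sum_{k\ge\ell}c(k,\ell)\,\delta R_k\ \ge0, \]
and let $\Phi_1=\Psi_1+f_0-\sum_kc(k,1)R_k-P(\varphi)$. We have $R_k(w)\le C\norm{\eta_k}\abs w^2$. So \eqref{eq:c} and \eqref{eq:eta} show that these series converge absolutely and that $\sum_\ell\norm{\Phi_\ell}_\infty<\infty$. By \eqref{eq:tree} and \eqref{eq:Q}, $(\Phi_\ell)$ is a positive representation.

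In the first case, the second bound in \eqref{eq:c} gives
\[ \sum_kc(k,\ell)\norm{\eta_k}\le C\sum_{d\ge0}8^d(2^d\ell)^{-2-\alpha}\le C\ell^{-2-\alpha}, \]
because $\alpha>1$. Thus $\Phi_\ell(w)\le\Psi_\ell(w)+C\ell^{-2-\alpha}(\abs{M(w')}^2+\abs{M(w'')}^2)$, which implies \eqref{eq:mean}.

In the second case, summability of the covariances gives $\mu_\ell(\abs{M_\theta}^2)\le C\ell$ uniformly in $\theta$. Hence
\[ D\le C+C\sum_k\norm{\eta_k}\Big(k^2+\sum_\ell\ell^2c(k,\ell)\Big)<\infty . \qedhere \]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Under either hypothesis lemma \ref{lem:rep} gives $D<\infty$, so proposition \ref{prop:renewal} applies. A stationary, irreducible, aperiodic chain on a countable set is weak Bernoulli (absolutely regular) \cite{Bradley}, and this property passes to single site factors.
\end{proof}

Inequality \eqref{eq:mean} bounds $D_n$ in terms of the variances. To prove theorem \ref{thm:field} we bound the variances in terms of $D_n$ and combine the two estimates.

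\begin{proof}[Proof of theorem \ref{thm:field}]
Let $f(t)$ be the left side of \eqref{eq:flat}. We may assume $1<p\le2$. As $P$ is Lipschitz, $f(t)\le C\abs t^p$ holds for all $t\in\R^q$. Let $\mu$ be any equilibrium state of $\varphi_h$. Then $f(t)\ge\inn{\int s(x_0)\,d\mu-m,t}$ for all $t$, so the mean of $s$ under $\mu$ is $m$. Take the representation of $\varphi_h$ from lemma \ref{lem:rep}(1). It is the same for all such $\mu$.

Adding $\inn{t,\tilde s}-f(t)$ to $\Phi_1$ gives a positive representation of $\varphi_{h+t}$. The bound $Z_n\le1$ for that representation reads
\[ \sum_{\abs w=n}Z(w)e^{\inn{t,M(w)}}\le e^{nf(t)}\le e^{Cn\abs t^p}. \]
Let $e$ be a unit vector and $y\ge1$, and take $t=cyn^{-1/p}e$ with $c$ small. The words with $\inn{e,M(w)}>yn^{1/p}$ then have total weight at most
\[ \exp(-cy^2+Cc^py^p)\le\exp(-cy^2/2). \]
Use this for the $2q$ signed coordinate vectors, together with $Z_n\le1$. For a smaller $c$ we obtain
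\[ \sum_{\abs w=n}Z(w)\exp\big(c\abs{M(w)}^2n^{-2/p}\big)\le C . \]
By \eqref{eq:jensen},
\[ V_n\le Cn^{2/p}(1+D_n). \]

Put $\kappa=\alpha-2/p>0$. Substituting the last bound into \eqref{eq:mean} gives
\[ D_n\le C+C\sum_{k\ge2}k^{-2-\kappa}\min(k,n)D_k . \]
Since $D_k$ is nondecreasing and $D_k/k$ is nonincreasing, $\min(k,n)D_k\le kD_n$ for all $k$. Choose $k_0$ with $C\sum_{k>k_0}k^{-1-\kappa}\le\frac12$. Then
\[ D_n\le C+C\sum_{k\le k_0}k^{-1-\kappa}D_k+\tfrac12D_n . \]
Each $D_n$ is finite, so $D<\infty$. By proposition \ref{prop:renewal}, $\mu$ is hidden Markov and is determined by $(\Phi_k)$. In particular it is the only equilibrium state.

The function $P$ is convex, so the last assertion follows from lemma \ref{lem:convex} on letting $p$ decrease to $2/\alpha$.
\end{proof}

\section{The Dyson model}\label{sec:dyson}

We pass to the two sided extension of $\mu^+_{\beta,0}$ and write $\inn{\cdot}$ for expectation. Let $m=m(\beta)=\inn{x_0}$ and $G(r)=\inn{x_0x_r}-m^2$. By definition of $\beta_c$, $m>0$ for $\beta>\beta_c$. We use the following known facts.

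\begin{enumerate}
\item[(F1)] The plus state is a mixing equilibrium state. Expectations of products $x_A=\prod_{i\in A}x_i$ are nondecreasing in the couplings, and $\inn{x_Ax_B}\ge\inn{x_A}\inn{x_B}$ (Griffiths' inequalities). See \cite{Ellis}. In particular $G\ge0$ and $G(r)\to0$.
\item[(F2)] The pressure is real analytic in $h$ for $h\ne0$ \cite{LY}.
\item[(F3)] We have $\sum_rG(r)<\infty$ if $\beta<\beta_c$ \cite{ABF}. We have $G(r)=O(r^{-\alpha})$ if $\beta$ is sufficiently large \cite{BC}.
\item[(F4)] Let $\alpha<2$ and $\beta=\beta_c$. Then $m=0$ and the Gibbs state is unique \cite{ADS}. Hence $\inn{(\sum_{0\le i<n}x_i)^4}\le3V_n^2$ \cite{Lebowitz}. Moreover, for every finite $\Lambda\subset\mathbb Z$ and $z\in\Lambda$,
\[ \beta_c\sum_{i\in\Lambda}\sum_{j\notin\Lambda}G(i-z)\abs{i-j}^{-\alpha}\ge1 . \]
This follows from the characterization of $\beta_c$ in \cite{DCT} and Griffiths' inequalities.
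\end{enumerate}

\begin{proof}[Proof of corollary \ref{cor:dyson}]
1. For $h\ne0$ use (F2) and theorem \ref{thm:field} with $p=2$. In the remaining cases $V_n=O(n)$ by (F3), and theorem \ref{thm:main} applies.

2. The monotone function $m(\beta)$ has a finite derivative almost everywhere. Fix such a point $\beta>\beta_c$. Increasing $\beta$ on only finitely many bonds raises $\inn{x_0}$ by no more than increasing it on all bonds. Differentiate this inequality and let the finite set grow. We get
\[ m'(\beta)\ge\sum_{a\ge1}\sum_{r\ge1}r^{-\alpha}\big(\inn{x_0x_ax_{a+r}}-m\inn{x_ax_{a+r}}\big). \]
Each bracket is nonnegative. It is also at least $m(G(a)-G(r))$, because $\inn{x_0x_ax_{a+r}}\ge m\inn{x_0x_a}$.

Let $G_j$ be the average of $G$ over $[2^j,2^{j+1})$. Keeping the pairs with $a\in[2^j,2^{j+1})$ and $r\in[2^{j+1},2^{j+2})$ for some $j$, we find
\[ \sum_j2^{(2-\alpha)j}(G_j-G_{j+1})_+<\infty . \]
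Since $G_j\to0$ we have $G_j\le\sum_{i\ge j}(G_i-G_{i+1})_+$. As $\alpha<2$, it follows that $\sum_j2^{(2-\alpha)j}G_j<\infty$, that is $\sum_{r\ge1}r^{1-\alpha}G(r)<\infty$. Finally $V_n\le n\sum_{\abs r<n}G(r)$, so hypothesis (a) of theorem \ref{thm:main} holds.

3. Write $\mu=\mu^+_{\beta_c,0}$. Summing the last inequality of (F4) over $z\in\Lambda=[0,n)$ gives $n\le Cn^{2-\alpha}\sum_{\abs r<n}G(r)$. Therefore
\begin{equation}\label{eq:crit}
V_{2n}\ge n\sum_{\abs r<n}G(r)\ge cn^\alpha .
\end{equation}

Suppose $\mu$ is hidden Markov. Condition the chain to start in one cyclic subclass of one irreducible class of positive probability, and let $d$ be the period. The conditioned chain is strongly mixing in the sense of Rosenblatt \cite{Bradley}. Its image is $\sigma^d$-invariant and absolutely continuous with respect to $\mu$. Since $\mu$ is $\sigma^d$-ergodic, the image is $\mu$. So the strong mixing coefficients $\mathfrak a(r)$ of $\mu$ tend to $0$.

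We finish with a classical argument of Ibragimov. The quantity $V_{2n}-2V_n$ is twice the covariance of the sums of the $x_i$ over $[0,n)$ and $[n,2n)$. Shifting the second interval by $r$ changes this covariance by at most $2r\sqrt{V_n}$. After the shift, Davydov's covariance inequality and the fourth moment bound in (F4) bound it by $C\mathfrak a(r)^{1/2}V_n$. As $V_n\to\infty$ and $r$ is arbitrary, $V_{2n}/V_n\to2$. Thus $V_{2^j}=2^{j+o(j)}$, which contradicts \eqref{eq:crit}.
\end{proof}

\section{The classical uniqueness regimes}\label{sec:cur}

In this section we prove theorem \ref{thm:sharp}. At each scale $N_k=10^k$ we bias a symbol by a small amount $a_k$, in a direction given by a random function of the next $N_k$ symbols. A chain which returns to a fixed state many times in every $N_k$ steps cannot reproduce this bias. We will deduce that its return time exceeds $N_k/10$ with probability at least of order $a_k$, and so has infinite mean. To obtain the Walters property we switch off the bias wherever a somewhat smaller scale has already contributed an unusually large Birkhoff sum.

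We first choose the $a_k$. Put $e_k=\min(1,N_kv_{N_k}/10)$. If $nv_n$ is nonincreasing, put instead $e_k=\min(1/k,N_kv_{N_k}/10)$. In both cases $\sum_ke_k=\infty$. In the first case this is Cauchy condensation. In the second, $e_k$ is nonincreasing, so convergence would force $ke_k\to0$ and hence $e_k=N_kv_{N_k}/10$ for large $k$.

Call $k$ \emph{good} if $e_l\le2^{l-k}e_k$ for all $l>k$. For any $k$, an index $l\ge k$ maximizing $2^{-l}e_l$ is good and satisfies $e_k\le2^{k-l}e_l$. So the sum of $e_k$ over good $k$ also diverges. Let $a_k=e_k/N_k$ if $k\ge3$ is good, and $a_k=0$ otherwise. Then
\begin{equation}\label{eq:a}
a_k\le\min\Big(\frac1{N_k},\frac{v_{N_k}}{10}\Big),\qquad\sum_ka_kN_k=\infty,\qquad\sum_{l>k}a_l\le\frac{a_k}4\ \text{ if }a_k>0 .
\end{equation}

\begin{procedure}\label{proc:g}
We define sets $A_k\subseteq\set{-1,1}^{N_k}$ and functions $\xi_k:\set{-1,1}^{N_k}\to\set{-1,1}$ by induction on $k$. They determine
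\begin{gather*}
b_k(x)=a_k\,\xi_k(x_1\cdots x_{N_k})\,\chi_{A_k}(x_1\cdots x_{N_k}),\qquad b_{<k}=\sum_{j<k}b_j,\\
\psi_k(x)=\log\frac{1+x_0b_{<k+1}(x)}{1+x_0b_{<k}(x)} .
\end{gather*}
Call a word of length $N_j+r$, where $1\le r\le N_j$, \emph{$j$-large} if $\abs{S_r\psi_j}>j^{-2}$ on its cylinder. Let $A_k$ consist of the words which contain no $j$-large subword with $k/2\le j<k$. Choose $\xi_k$ by lemma \ref{lem:random} below if $k$ is large, and arbitrarily otherwise. Finally put
\[ b=\sum_kb_k,\qquad g(x)=\frac{1+x_0b(x)}2 . \]
\end{procedure}

The function $b$ is continuous, does not depend on $x_0$, and satisfies $\abs b\le1/900$. So $g$ is a $g$-function and $g\le\gamma:=0.501$. Also $\log2g=\sum_k\psi_k$ and $\abs{\psi_k}\le2a_k$. By \eqref{eq:a},
\[ \var_n\log g\le3\sum_{k:\,N_k\ge n}a_k\le v_n\qquad(n\ge1). \]
Under any $g$-measure, $x_0$ has conditional mean $b(x)$ given $x_1,x_2,\dots$.

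We detect the bias at scale $k$ with a Riesz product. Write $N=N_k$. For a word $w$ of length $2N$ and $0\le i<N$, let $u_i=w_{i+1}\cdots w_{i+N}$. Let $T_k$ be the set of $w$ for which the $u_i$ are distinct and all lie in $A_k$. Define
\begin{equation}\label{eq:F}
F_k(w)=\chi_{T_k}(w)\prod_{i=0}^{N-1}\Big(1-\frac{\xi_k(u_i)}{20}\big(w_i-b_{<k}(\sigma^iw)\big)\Big).
\end{equation}
Each factor of the product lies in $[0.9,1.1]$. Neither $T_k$ nor $b_{<k}$ depends on $\xi_k$.

Call a function on words of length $2N$ \emph{split} if, for some partition of $[0,2N)$ into intervals of length at most $N/5$, it is a product of $[0,1]$-valued functions of the corresponding subwords. The following counting argument is the one used to construct randomness extractors \cite{CG}.

\begin{lemma}\label{lem:random}
For all large $k$ there is a choice of $\xi_k$ such that every split function $f$ satisfies
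\[ \Big|2^{-2N}\sum_w\big(F_k(w)-\chi_{T_k}(w)\big)f(w)\Big|\le2^{-N/10}. \]
\end{lemma}

\begin{proof}
The sum is linear in each factor of $f$, so it is enough to consider factors with values in $\set{0,1}$. There are at most $2^{2N}\cdot2^{2N2^{N/5}}$ such $f$.

Fix one, and choose the $\xi_k(u)$ independently and uniformly. Let $X$ be the quantity inside the absolute value. It has mean $0$, because the $u_i$ are distinct for $w\in T_k$. A given $u$ occurs among the $u_i$ for at most $N2^N$ words $w$. So changing $\xi_k(u)$ changes $X$ by at most $N2^{-N}(1.1)^N$. There are $2^N$ words $u$, and McDiarmid's bounded differences inequality gives
\[ \operatorname{Prob}\big(\abs X>2^{-N/10}\big)\le2\exp\Big(-\frac{2^{4N/5}}{N^2(1.21)^N}\Big)\le2\exp\big(-2^{N/2}/N^2\big). \]
For large $N$ the sum of these probabilities over all $f$ is less than $1$.
\end{proof}

We regard $F_k$ and $\chi_{T_k}$ as functions of the first $2N$ coordinates of $x$.

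\begin{lemma}\label{lem:upper}
Let $\mu$ be a $g$-measure for $g$. Then $\mu(T_k^c)=O(k^{-2})$. If $a_k>0$ then for every $n\ge1$
\begin{equation}\label{eq:upper}
\int\prod_{r=0}^{n-1}F_k(\sigma^{3Nr+N}x)\,d\mu\le e^{-na_kN/30}.
\end{equation}
\end{lemma}

\begin{proof}
For $i<j$, the event $u_i=u_j$ prescribes $N$ coordinates in terms of later ones. It therefore has measure at most $\gamma^N$.

Next we estimate the measure of the $j$-large words. There are none unless $a_j>0$. In that case write $\psi_j=\log(1+y)$ with $y=x_0b_j/(1+x_0b_{<j})$. The conditional mean of $y$ given $x_1,x_2,\dots$ is
\[ \frac{b_j\,(b-b_{<j})}{1-b_{<j}^2}. \]
Using \eqref{eq:a} and $\abs{\log(1+y)-y}\le y^2$, the conditional mean of $\psi_j$ is at most $3a_j^2$ in absolute value. So for $r\le N_j$ the sum $S_r\psi_j$ is within $3/N_j\le j^{-2}/2$ of a sum of $r$ reverse martingale differences, each bounded by $4/N_j$. By Azuma's inequality,
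\[ \mu\big(\abs{S_r\psi_j}>j^{-2}\big)\le2\exp\big(-N_j/(128j^4)\big). \]
For $j\ge k/2$ we have $N_j\ge\sqrt N$. Summing over $j$, $r$ and the position of the subword,
\[ \mu(T_k^c)\le N^2\gamma^N+4kN^2\exp\big(-\sqrt N/(128k^4)\big)=O(k^{-2}). \]

For \eqref{eq:upper}, bound $\chi_{T_k}$ by $\prod_i\chi_{A_k}(u_i)$ and attach the $i$th indicator to the $i$th factor in \eqref{eq:F}. The resulting factor depends only on $x_i,x_{i+1},\dots$. Its conditional mean given $x_{i+1},x_{i+2},\dots$ is
\[ \chi_{A_k}(u_i)\Big(1-\frac{\xi_k(u_i)}{20}\sum_{l\ge k}b_l(\sigma^ix)\Big)\le1-\frac{3a_k}{80}\le e^{-a_k/30}. \]
Now integrate the $nN$ factors one at a time, from left to right.
\end{proof}

\begin{proposition}\label{prop:not}
No $g$-measure for $g$ is hidden Markov.
\end{proposition}

\begin{proof}
Suppose that $\mu$ is a $g$-measure and is the law of $x_i=\pi(Y_i)$, for a stationary chain $(Y_i)$ on a countable set. Fix a state $o$ with $p_0=\PP(Y_0=o)>0$. Let $\tau$ be the return time to $o$ for the chain started there. By Kac's lemma $\E\tau<\infty$.

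Fix a large $k$ with $a_k>0$, and put $N=N_k$ and $\ell=N/10$. Let $t_j$ be the time of the first visit to $o$ at or after $j\ell$. Let $H$ be the event that $t_j<(j+1)\ell$ for $1\le j\le30$. For $0\le t<\ell$ write $\PP_t$ and $\E_t$ for the law and expectation conditioned on $Y_t=o$. Put
\[ \zeta=\min_{0\le t<\ell}\E_t\big[\chi_H\,F_k(\sigma^Nx)\big]. \]
The variable inside the expectation is determined by the chain up to time $t_{30}$, and on $H$ we have $3N\le t_{30}<3N+\ell$. Apply the strong Markov property at $t_{30},t_{60},\dots$. It shows that the left side of \eqref{eq:upper} is at least $p_0\zeta^n$. Letting $n\to\infty$,
\begin{equation}\label{eq:zeta}
\zeta\le e^{-a_kN/30}.
\end{equation}

We now bound $\zeta$ from below. If $H$ fails, some visit to $o$ at a time in $[t,3N)$ is followed by an excursion longer than $\ell$. Also $\PP_t\le\PP/p_0$. Thus
\[ \E_t\big[\chi_H\,\chi_{T_k}(\sigma^Nx)\big]\ge1-3N\,\PP(\tau>\ell)-\mu(T_k^c)/p_0 . \]

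To replace $\chi_{T_k}$ by $F_k$, fix the values of $t_1,\dots,t_{30}$. On $H$ there are at most $\ell^{30}$ choices. These times divide $[N,3N)$ into intervals of length less than $N/5$. Consider the $\PP_t$-probability that the $t_j$ take the given values and that $x_N\cdots x_{3N-1}=w$. By the Markov property it is a product of $30$ factors, one for each of the stretches $[t,t_1),[t_1,t_2),\dots,[t_{29},t_{30})$. Each factor depends only on the letters of $w$ in its stretch. If there are $r$ such letters, the factor is at most $\gamma^r/p_0$, since cylinders of length $r$ have $\mu$-measure at most $\gamma^r$.

As a function of $w$, this probability is therefore $p_0^{-30}\gamma^{2N}$ times a split function. By lemma \ref{lem:random},
\[ \Big|\E_t\big[\chi_H\,(F_k-\chi_{T_k})(\sigma^Nx)\big]\Big|\le(\ell/p_0)^{30}(2\gamma)^{2N}2^{-N/10}. \]
This is exponentially small in $N$. Hence $\zeta\ge1-3N\,\PP(\tau>\ell)-O(k^{-2})$. Comparing with \eqref{eq:zeta} and using $a_kN_k\le1$, we obtain
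\[ a_kN_k\le C\,N_k\,\PP(\tau>N_k/10)+O(k^{-2}). \]
The right side is summable in $k$ because $\E\tau<\infty$. This contradicts \eqref{eq:a}.
\end{proof}

The following proposition completes the proof of theorem \ref{thm:sharp}.

\begin{proposition}
If $a_kN_k\le1/k$ for all $k$, then $\log g$ is Walters.
\end{proposition}

\begin{proof}
Suppose $x$ and $y$ agree in their first $t=n+r$ coordinates. Put
\[ I_k=\set{0\le i<n:i+N_k\ge t},\qquad X_k=\sum_{i\in I_k}\psi_k\circ\sigma^i . \]
The function $\psi_k\circ\sigma^i$ depends only on the coordinates $i,\dots,i+N_k$. Hence
\[ S_n\log g(x)-S_n\log g(y)=\sum_k\big(X_k(x)-X_k(y)\big). \]
The set $I_k$ is an interval with at most $N_k$ elements. It is empty for $k<k_0$, where $k_0$ is the least $k\ge1$ with $N_k>r$.

Suppose $\abs{X_j(x)}>j^{-2}$. Then $a_j>0$, and $x$ has a $j$-large subword inside $[t-N_j,t+N_j)$. Let $j<k\le2j$. For all but at most $2N_j$ values of $i\in I_k$, the word $x_{i+1}\cdots x_{i+N_k}$ contains this subword. It then lies outside $A_k$, and $\psi_k(\sigma^ix)=0$. Therefore
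\[ \sum_{k=j}^{2j}\abs{X_k(x)}\le2N_j\sum_{k\ge j}2a_k\le5a_jN_j\le\frac5j . \]
Apply this to the first such $j\ge k_0$, then to the first one beyond $2j$, and so on. Every index $k$ not covered in this way has $\abs{X_k(x)}\le k^{-2}$. Thus
\[ \sum_k\abs{X_k(x)}\le\frac{10}{k_0}+\sum_{k\ge k_0}\frac1{k^2}\le\frac{12}{k_0}. \]
The same holds for $y$. So $\sup_n\var_{n+r}S_n\log g\le24/k_0$, which tends to $0$ as $r\to\infty$.
\end{proof}

\section{Final remarks}

\begin{enumerate}
\item Hidden Markov measures are closed under all single site factor maps and under decimation, with no condition on the fibers. At low temperature the decimated Dyson model is not Gibbs, because of a hidden phase transition \cite{vELN}. By corollary \ref{cor:dyson} it is nevertheless hidden Markov. So this standard example of loss of the Gibbs property lies in the class proposed in \cite{Piraino}.

\item The representation is explicit. The law of the words is determined by \eqref{eq:renewal}, and their mean length is at most $e^D$. The condition $D<\infty$ can be viewed as Bowen's condition in mean, together with a sign condition. Theorem \ref{thm:sharp} shows that Bowen's condition alone is not enough.

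\item Some cases remain open. For $\alpha<2$ we have not excluded a bounded null set of values $\beta>\beta_c$ in corollary \ref{cor:dyson}. For $\alpha=2$ and $h=0$ we treat only $\beta<\beta_c$ and large $\beta$. By theorem \ref{thm:main}, any remaining case would follow from $\sum_{r\ge1}r^{1-\alpha}G(r)<\infty$. We have also not proved that the exponent $3/2$ in theorem \ref{thm:main} or the dimension bound in theorem \ref{thm:field} is optimal.
\end{enumerate}

\section{Appendix: Convex functions on $\R^q$}

\begin{lemma}\label{lem:convex}
Let $P:\R^q\to\R$ be convex and let $1<p\le2$. For all $h$ outside a set of zero $(q-2+p)$-dimensional Hausdorff measure, there is an $m$ such that \eqref{eq:flat} holds.
\end{lemma}

\begin{proof}
The distributional Laplacian $\lambda$ of $P$ is a locally finite measure. By the density theorem for Hausdorff measures \cite[Theorem 6.9]{Mattila}, we have $\lambda(B(h,r))=O(r^{q-2+p})$ as $r\to0$ for all $h$ outside a set of the stated kind.

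Fix such an $h$, let $m$ be a subgradient of $P$ at $h$, and put $f(t)=P(h+t)-P(h)-\inn{m,t}$. Then $f\ge0$ and $f(0)=0$. By Green's formula, the mean of $f$ over the sphere of radius $r$ about $0$ is
\[ c_q\int_0^r\lambda(B(h,u))\,u^{1-q}\,du=O(r^p). \]
By convexity, $f(t)$ is at most the mean of $f$ over $B(t,\abs t)$. As $f\ge0$, this is at most $2^q$ times its mean over $B(0,2\abs t)$. Hence $f(t)=O(\abs t^p)$.
\end{proof}

\end{document}
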